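\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zip}{\mathsf{zip}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
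\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The weights of vector-valued Siegel automorphic forms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weights of nonzero Siegel automorphic forms of genus $n$ in characteristic $p$ are known up to positive multiples. We study them without passing to multiples. To each weight we attach an integer $m$, using the finite group $\GL_n(\FF_p)$. There are no nonzero forms if $m<0$, all forms come from the stack of $G$-zips if $m=0$, and nonzero forms of level $7$ or $8$ exist if $m\geq n-1$. These bounds are optimal for large $p$. We obtain an exact vanishing criterion in genus two, and in every genus after a Frobenius pullback.
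\end{abstract}

\section*{Introduction}

Siegel automorphic forms are sections of vector bundles on a moduli space of abelian varieties, so they make sense in any characteristic. This paper is about the weights in which nonzero forms exist over $\FF=\overline{\FF}_p$. Throughout, $n\geq 2$ and $p$ is any prime. For $N\geq 3$ prime to $p$, let $X_N$ be the connected Siegel modular variety of genus $n$ and principal level $N$ over $\FF$. A weight is a tuple of integers $\kappa=(k_1\geq\dots\geq k_n)$. It determines an induced representation $V(\kappa)$ of $\GL_n$, a vector bundle $\Vcal(\kappa)$, and a space of automorphic forms
\[
M_N(\kappa)=H^0(X_N,\Vcal(\kappa)).
\]
We use the classical signs, so that the Hodge line bundle has weight $\one=(1,\dots,1)$.

Over $\CC$, the question is governed by the last entry $k_n$. There are no nonzero forms if $k_n<0$, and only constants if $k_n=0$. Theta series give nonzero forms of suitable level if $k_n\geq n-1$. In between, the answer depends on the other entries (\cite{KV78,Wei83,Fre91}).

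In characteristic $p$, the entry $k_n$ may be negative. Koskivirta proved in \cite[Theorem 1]{Kos23} that the weight of a nonzero form satisfies
\begin{equation}\label{old}\tag{1}
\sum_{i\leq j}k_i+p\sum_{i>j}k_i\geq 0\qquad (0\leq j<n).
\end{equation}
Forms with $k_n<0$ can be obtained by pullback from the stack of $G$-zips, where $G=\Sp_{2n}$. We call such pullbacks \emph{Hasse forms}. Let $C_{\zip}$ be the set of weights of nonzero Hasse forms, and let $\Ccal_{\zip}\subset\QQ^n$ be the cone it generates. The cone conjecture of Goldring--Koskivirta \cite{GK18} says that all forms of weight outside $\Ccal_{\zip}$ vanish. After the cases of low genus in \cite{GK18,GK22}, Koskivirta proved it for all $n$ in \cite{Kos24}. His theorem determines the weights which have \emph{some multiple} carrying a nonzero form. It excludes no weight of the cone, and it does not give a form in any prescribed weight.

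We show that the full trichotomy known over $\CC$ holds in characteristic $p$, once $k_n$ is replaced by a suitable integer. Let $V(\kappa)_{\geq j}$ be the sum of the weight spaces $V(\kappa)_\chi$ with $\chi_n\geq j$, and put
\[
m(\kappa)=\max\{j \mid V(\kappa)_{\geq j}\text{ contains a nonzero }\GL_n(\FF_p)\text{-stable subspace}\}.
\]
This number is computed by linear algebra over $\FF_p$. With the algebraic group $\GL_n$ in place of $\GL_n(\FF_p)$, the same formula would give $k_n$. Fix $D\in\{7,8\}$ prime to $p$.

\begin{thm1}[Theorem \ref{main}]
Let $\kappa$ be a weight.
\begin{enumerate}
\item If $m(\kappa)<0$, then $M_N(\kappa)=0$ for all $N$.
\item If $m(\kappa)=0$, then $M_N(\kappa)$ consists of Hasse forms for all $N$.
\item If $m(\kappa)\geq n-1$, then $M_D(\kappa)$ contains a form which is not a Hasse form. In particular, it is nonzero.
\end{enumerate}
\end{thm1}

The space of Hasse forms is $V(\kappa)^{\GL_n(\FF_p)}\cap V(\kappa)_{\geq0}$ by \cite{Kos19}. Thus Theorem 1 decides whether a nonzero form exists at some level for all but at most $n-2$ weights on each line $\kappa+\ZZ\one$. In genus two it decides every weight: a nonzero form exists at some level if and only if
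\[
k_1+pk_2\geq p+1,\quad\text{or}\quad k_1+pk_2=0,\quad\text{or}\quad k_1+pk_2=p=2
\]
(Corollary \ref{cor-sym}). In every genus, we get an exact criterion after pulling back $\Vcal(\kappa)$ by the $q$-power Frobenius, for any power $q\geq n-1$ of $p$. The pullback has a nonzero section at some level if and only if $m(\kappa)\geq1$ or $\kappa\in C_{\zip}$ (Corollary \ref{cor-frob}).

To compare Theorem 1 with the earlier results, we measure how far a weight lies inside the zip cone by
\[
\delta(\kappa)=\sup\{c\in\QQ\mid \kappa-c\one\in\Ccal_{\zip}\}.
\]
The theorem of \cite{Kos24} is the vanishing of $M_N(\kappa)$ for $\delta(\kappa)<0$. Proposition \ref{explicit} writes $\delta$ as the minimum of an explicit finite list of linear forms.

\begin{thm2}[Theorems \ref{compare} and \ref{main-cone}]
One has $\delta(\kappa)-(n-1)<m(\kappa)\leq\delta(\kappa)$. Moreover:
\begin{enumerate}
\item If $\delta(\kappa)<1$, then $M_N(\kappa)$ consists of Hasse forms for all $N$.
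\item If $\delta(\kappa)\geq 2n-3$, then $M_D(\kappa)\neq0$.
\item If $p$ is odd, there is a weight with $\delta(\kappa)>n-1-n/p$ and $M_N(\kappa)=0$ for all $N$.
\end{enumerate}
\end{thm2}

By (3), the vanishing given by Theorem 1 reaches a depth of order $n$ inside the zip cone. By (2), no vanishing theorem valid at all levels can reach depth $2n-3$. As a special case of (1), the right-hand side of \eqref{old} can be raised from $0$ to $j+p(n-j)$ for every form which is not a Hasse form. This bound is attained in weight $\one$.

We do not give a criterion for all weights in the range $1\leq m(\kappa)\leq n-2$, and we do not know whether the constant $2n-3$ is optimal for $n\geq3$. The next result shows that the constant $n-1$ in Theorem 1 cannot be lowered, and that $m(\kappa)$ alone does not decide the remaining range. For each $j\geq1$, the weight $j\one$ has $m=j$ and carries nonzero forms. The weight $\kappa_j=(j+2,\dots,j+2,j)$ also has $m=j$.

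\begin{thm3}[Theorem \ref{optimal}]
If $p>n(n+1)/2$, then $M_N(\kappa_j)=0$ for all $j\leq n-2$ and all $N$. On the other hand, if $p$ is odd and $n\geq2p+2$ is even, then $M_8(\kappa_{n-2})\neq0$.
\end{thm3}

The vanishing statements of Theorem 1 come from a constraint on each Fourier coefficient, obtained by restriction to a product of modular curves. This is a variant of the use of Hilbert modular varieties in \cite{Kos23,Kos24}, and part (1) can be seen as the linear statement behind the norm argument of \cite{Kos24}. The key step for part (3) is Proposition \ref{restricted}. It gives a generically injective map to $\Vcal(\kappa)$ from the bundle attached to a simple module, whose highest weight is $p$-restricted and has last entry $m(\kappa)$. It relies on the description of bundle maps by filtered representations of $\GL_n(\FF_p)$, due to Imai--Koskivirta \cite{IK21}. We then apply this map to the reduction of a theta series. The comparison of $m$ with $\delta$ uses the Steinberg module, as in the proofs of Kempf's vanishing theorem by Andersen and Haboush. The first half of Theorem 3 follows the method of Lan--Suh \cite{LS13}, and the second half uses a classical differential operator.

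\section{Siegel modular varieties}

\subsection{Automorphic vector bundles}

For $N\geq3$, put $R_N=\ZZ[1/N,e^{2\pi i/N}]$. Let $\Ascr_N$ be the moduli scheme over $R_N$ of principally polarized abelian schemes of dimension $n$ with symplectic level $N$ structure. It is smooth, with geometrically irreducible fibers of dimension $d=n(n+1)/2$. Let $\EE$ be the Hodge bundle. The line bundle $\omega=\det\EE$ is ample. We refer to \cite{FC90} for these facts. All levels will be prime to $p$. We fix a place of $\overline{\QQ}\subset\CC$ above $p$, with residue field $\FF$, and set $X_N=\Ascr_N\otimes\FF$.

A representation of $\GL_n$ always means a finite-dimensional algebraic one. To a representation $V$ and the frame bundle of $\EE$ is associated a vector bundle. We write $M_N(V)$ for its space of sections over $X_N$.

Let $B\subset\GL_n$ be the lower triangular subgroup. For a weight $\kappa$, put $V(\kappa)=\Ind_B^{\GL_n}(\kappa)$ and let $L(\kappa)\subset V(\kappa)$ be its simple socle. Let $\Delta(\kappa)$ be the Weyl module over $\ZZ$, with highest weight vector $v^+$. There is a surjection $\Delta(\kappa)\otimes\FF\to L(\kappa)$ which does not kill $v^+$. The ring $\bigoplus_\kappa V(\kappa)$ is a domain. So is $\bigoplus_\kappa M_N(\kappa)$, since its homogeneous elements are sections of line bundles on the flag bundle of $\EE$.

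In the notation of \cite{Kos23}, our $\Vcal(\kappa)$ is $\Vcal_I(a_1,\dots,a_n,b)$ with $a_i=-k_{n+1-i}$. The parameter $b$ does not affect the underlying bundle. Each connected component of the special fiber at any level which is hyperspecial at $p$ is covered by some $X_N$, compatibly with $\EE$. Hence our vanishing results apply to all such levels.

\subsection{Fourier expansions}

We use the following standard facts; see \cite[Chapters IV, V and VII]{FC90}, and \cite{Ich14,Lan16} for vector-valued forms. Let $\mathcal S$ be the lattice of half-integral symmetric $n\times n$ matrices.

\begin{itemize}
\item[(F1)] Every $f\in M_N(V)$ extends to the toroidal compactifications (Koecher's principle). It is determined by its expansion $\sum_T a(T)q^T$ at the standard cusp, where $a(T)\in V$ and $T\in N^{-1}\mathcal S$ is positive semidefinite. Over $\CC$, the symbol $q^T$ stands for $e^{2\pi i\tr(TZ)}$. A complex form whose coefficients are integral over $R_N$ is defined over $R_N$, so it can be reduced modulo $p$.

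\item[(F2)] One has $a(\gamma T\gamma^{t})=\gamma\, a(T)$ for all $\gamma\in\SL_n(\ZZ)$ with $\gamma\equiv1\pmod N$.

\item[(F3)] Let $\ell$ be prime to $p$, and let $S$ be a symmetric matrix with $\ell S$ integral. The translation $Z\mapsto Z+S$ is induced by a prime-to-$p$ quasi-isogeny, and defines a map $X_{N\ell^2}\to X_N$ preserving $\EE$. The pullback of $f$ has coefficients $e^{2\pi i\tr(TS)}a(T)$.

\item[(F4)] Pull $f$ back to the product of $n$ modular curves of level $N$. For each weight $\chi$ of $V$, the $\chi$-component of the result lies in
\[
V_\chi\otimes M^{\mathrm{ell}}_{\chi_1}\otimes\dots\otimes M^{\mathrm{ell}}_{\chi_n},
\]
where $M^{\mathrm{ell}}_j$ is the space of elliptic modular forms of weight $j$ and level $N$ over $\FF$. Regularity at the cusps follows from (F1). The expansion of this component is $\sum_T a(T)_\chi\, q_1^{T_{11}}\cdots q_n^{T_{nn}}$. Recall that $M^{\mathrm{ell}}_j=0$ for $j<0$ and $M^{\mathrm{ell}}_0=\FF$.
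\end{itemize}

\section{\texorpdfstring{Forms coming from the stack of $G$-zips}{Forms coming from the stack of G-zips}}

\subsection{\texorpdfstring{The integer $m$}{The integer m}}

Put $\Gamma=\GL_n(\FF_p)$ and $\tau(z)=\diag(1,\dots,1,z)$. Let $V\neq0$ be a representation of $\GL_n$ over $\FF$. Write $V=\bigoplus_jV_j$, where $\tau(z)$ acts on $V_j$ by $z^j$; we call $j$ the degree. Define
\[
V^{[j]}=\bigcap_{\gamma\in\Gamma}\gamma V_{\geq j},\qquad m(V)=\max\{j\mid V^{[j]}\neq0\}.
\]
Thus $V^{[j]}$ is the largest $\Gamma$-stable subspace of $V_{\geq j}$, and $m(\kappa)=m(V(\kappa))$. Since $\tau$ preserves $V_{\geq j}$, it is enough to intersect over $\gamma\in\SL_n(\FF_p)$.

Let $\varphi$ be the Frobenius endomorphism of $\GL_n$. For $q=p^e$, let $V^{(q)}$ be the pullback of $V$ by $\varphi^e$. This operation does not change the action of $\Gamma$, and it multiplies degrees by $q$. Therefore
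\begin{equation}\label{twists}
m(V\otimes\det)=m(V)+1,\qquad m(V^{(q)})=q\,m(V).
\end{equation}
The degrees of $V(\kappa)$ lie between $k_n$ and $k_1$, and $V(\kappa)^{[i]}\cdot V(\kappa')^{[j]}\subset V(\kappa+\kappa')^{[i+j]}$. Hence
\begin{equation}\label{super}
k_n\leq m(\kappa)\leq k_1,\qquad m(\kappa+\kappa')\geq m(\kappa)+m(\kappa').
\end{equation}

\subsection{Hasse forms}

Let $\GL_n$ act on the space $\Mat_n$ of square matrices by $g\cdot A=\varphi(g)Ag^{-1}$. Put
\[
\Ha(V)=V^\Gamma\cap V_{\geq0}\ \subset\ V^{[0]}.
\]
Up to our change of signs, this is the space of sections on the stack of $G$-zips computed in \cite[Theorem 3.7.2]{Kos19} and \cite[Theorem 3.4.1]{IK21}. We need the following concrete version of that computation.

\begin{lemma}\label{hasse}
Evaluation at the identity matrix identifies the space of equivariant morphisms $\Phi\colon\Mat_n\to V$ with $\Ha(V)$.
\end{lemma}

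\begin{proof}
By Lang's theorem, $g\mapsto g\cdot1$ is a Galois cover of $\GL_n$ with group $\Gamma$. So equivariant morphisms $\Phi\colon\GL_n\to V$ correspond to vectors $v\in V^\Gamma$, by $\Phi(g\cdot1)=gv$. Such a $\Phi$ extends to $\Mat_n$ exactly when it has no pole along the irreducible divisor $\det A=0$.

Consider the map $\psi\colon\GL_n\times\mathbb A^1\to\Mat_n$ given by $\psi(h,z)=h\cdot\diag(1,\dots,1,z^{p-1})$. It sends the divisor $z=0$ onto the orbit of $\diag(1,\dots,1,0)$. By the Fitting decomposition and Lang's theorem, this orbit consists of the semilinear endomorphisms of stable rank $n-1$, so it is dense in $\det A=0$. Thus $\Phi$ extends if and only if $\Phi(\psi(h,z))=h\tau(z)v$ is regular at $z=0$. This means $v\in V_{\geq0}$.
\end{proof}

In a basis of $\EE$, the Verschiebung $\EE\to\EE^{(p)}$ is given by a matrix $A$, and a change of basis acts on $A$ as above. Hence $\Phi(A)$ is an element of $M_N(V)$ for every $N$. It is the \emph{Hasse form} attached to $v=\Phi(1)$. In the canonical basis at the cusp one has $A=1$, so its Fourier expansion is the constant $v$. We write $\Ha(\kappa)=\Ha(V(\kappa))$, so that $C_{\zip}=\{\kappa\mid\Ha(\kappa)\neq0\}$.

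\subsection{Restricted weights}

A weight $\mu$ is $p$-restricted if $\mu_i-\mu_{i+1}\leq p-1$ for all $i$. By Steinberg's theorem, every simple $\FF[\Gamma]$-module is the restriction of some $L(\mu)$ with $\mu$ $p$-restricted (\cite[Theorem 3.10]{Her09}). By Curtis's theorem, such an $L(\mu)$ is simple over the Lie algebra (\cite[II.3.15]{Jan03}).

\begin{proposition}\label{restricted}
Let $V\neq0$ be a representation of $\GL_n$. There is a $p$-restricted weight $\mu$ with $\mu_n=m(V)$, and an injective linear map $\iota\colon L(\mu)\to V$ which lies in $\Ha(\Hom(L(\mu),V))$. For every $N$, it induces an injection
\[
M_N(L(\mu))\to M_N(V),\qquad \sum a(T)q^T\mapsto\sum\iota(a(T))q^T.
\]
\end{proposition}

\begin{proof}
Put $j=m(V)$. Choose a simple $\Gamma$-submodule $W\subset V^{[j]}$ and a $\Gamma$-isomorphism $\iota\colon L\to W$, where $L=L(\mu)$ with $\mu$ $p$-restricted. By the maximality of $j$, we have $W\not\subset V_{\geq j+1}$.

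Let $U\subset\Gamma$ be the group generated by the elementary matrices $1+E_{na}$ with $a<n$, and let $J$ be the augmentation ideal of $\FF[U]$. In any representation, a vector $v$ of degree $i$ satisfies
\begin{equation}\label{unip}
(1+E_{na})v-v=E_{na}v+(\text{terms of degree}\geq i+2).
\end{equation}
On the right, $E_{na}$ acts as an element of the Lie algebra, and $E_{na}v$ has degree $i+1$. In particular $JV_{\geq i}\subset V_{\geq i+1}$.

We claim that the filtration of $L$ by degree is the $J$-adic one:
\begin{equation}\label{Jadic}
L_{\geq\mu_n+i}=J^iL\qquad(i\geq0).
\end{equation}
By Curtis's theorem, $L$ is generated by its highest weight vector, of degree $\mu_n$, under the $E_{ba}$ with $b>a$. Those with $b<n$ preserve degrees. Order the Poincar\'e--Birkhoff--Witt monomials so that the $E_{na}$ act last. This gives $L_{i+1}=\sum_{a<n}E_{na}L_i$ for all $i\geq\mu_n$. By \eqref{unip} we get $L_{\geq i+1}=JL_{\geq i}+L_{\geq i+2}$. Descending induction gives $L_{\geq i+1}=JL_{\geq i}$, which proves \eqref{Jadic}.

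It follows that $\iota(L_{\geq\mu_n+i})=J^iW\subset V_{\geq j+i}$ for all $i\geq0$. In particular, $\iota$ induces a nonzero map
\[
L/L_{\geq\mu_n+1}\to V_{\geq j}/V_{\geq j+1}.
\]
For $c\in\FF_p^\times$, the element $\tau(c)$ acts by $c^{\mu_n}$ on the source and by $c^j$ on the target. So $\mu_n\equiv j\pmod{p-1}$. Since $\det^{p-1}$ is trivial on $\Gamma$, we may twist $L$ to arrange that $\mu_n=j$. Then $\iota$ is $\Gamma$-invariant and does not lower degrees, so it lies in $\Ha(\Hom(L,V))$. The attached Hasse form is a map of vector bundles with constant expansion $\iota$. It is injective on sections by (F1).
\end{proof}

\subsection{Two families of weights}

Put $[r]=(p^r-1)/(p-1)$. In a polynomial ring in $r$ variables, let $\mathbf d_r$ be the product of the nonzero $\FF_p$-linear forms, taken up to scalars. It has degree $[r]$, and an $\FF_p$-linear substitution multiplies it by the determinant. By Dickson's theorem \cite{Dic11}, the $\SL_n(\FF_p)$-invariant polynomials in $n$ variables are freely generated by $\mathbf d_n$ and by $\Gamma$-invariant polynomials of degrees $p^n-p^i$, for $1\leq i<n$. So a nonzero invariant of degree $b$ with $0<b<[n]$ exists exactly when
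\begin{equation}\label{dickson}
p=2\quad\text{and}\quad b=2^n-2^i\text{ for some }1\leq i<n.
\end{equation}

\begin{lemma}\label{sym}
Let $\kappa=(k+a,k,\dots,k)$ with $a\geq0$, and put $b=a+k[n]$. Then $m(\kappa)=\lfloor b/[n]\rfloor$. If $0\leq b<[n]$, then $\kappa\in C_{\zip}$ if and only if $b=0$ or \eqref{dickson} holds.
\end{lemma}

\begin{proof}
We have $V(\kappa)=\Sym^a(\FF^n)\otimes\det^k$. For $j\geq k$, the space $V(\kappa)_{\geq j}$ consists of the multiples of the $(j-k)$-th power of the last basis vector. Hence $V(\kappa)^{[j]}=\mathbf d_n^{\,j-k}\Sym^{b-j[n]}(\FF^n)$, which gives $m(\kappa)$. If $0\leq b<[n]$, then $k\leq0$, and $V(\kappa)^{[0]}\cong\Sym^b(\FF^n)$ as a $\Gamma$-module. Now apply Dickson's theorem.
\end{proof}

Let $s(a)$ be the largest integer $s$ such that some nonzero form of degree $a$ in $n$ variables has multiplicity at least $s$ at every point of $\PP^{n-1}(\FF_p)$.

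\begin{lemma}\label{dualsym}
Let $\kappa=(k+a,\dots,k+a,k)$ with $a\geq0$. Then $m(\kappa)=k+s(a)$. Moreover
\[
s(a[n])\geq a[n-1],\qquad s(2)=0,\qquad s([n]-n)\leq[n-1]-n+1.
\]
\end{lemma}

\begin{proof}
Here $V(\kappa)$ is the space of forms of degree $a$ on $\FF^n$, twisted by $\det^{k+a}$. The subspace $V(\kappa)_{\geq k+s}$ consists of those with multiplicity at least $s$ at $(0:\dots:0:1)$. This gives $m(\kappa)$. The form $\mathbf d_r$ has multiplicity $[r-1]$ at each point of $\PP^{r-1}(\FF_p)$, so $\mathbf d_n^{\,a}$ gives the first inequality.

Suppose that $F\neq0$ has degree $a$ and multiplicity at least $s$ at all points of $\PP^{r-1}(\FF_p)$. We claim that there are integers $c_1,\dots,c_r\geq0$ with
\[
a=\sum_j c_j[j],\qquad s\leq\sum_j c_j[j-1].
\]
For $r=1$, take $c_1=a$. For $r>1$, write $F=\mathbf d_r^{\,c_r}F'$ with $c_r$ maximal. Then $F'$ has a nonzero restriction to some rational hyperplane. This restriction has multiplicity at least $s-c_r[r-1]$ at the rational points of the hyperplane, and the claim follows by induction.

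Take $r=n$ and put $\sigma=\sum c_j$. Since $[j]=p[j-1]+1$, we get $ps\leq a-\sigma$. This gives $s(2)=0$. Now let $a=[n]-n$ and $e=n(p-1)-\sigma$. Then
\[
\sum_jc_jp^j=(p-1)a+\sigma=p^n-1-e.
\]
Suppose $e\geq0$. The sum of the base $p$ digits of the left side is at most $\sigma$. That of the right side is $n(p-1)$ minus the digit sum of $e$. So $e$ is at most its own digit sum, which forces $e\leq p-1$. In all cases $\sigma\geq(n-1)(p-1)$, and $ps\leq a-\sigma\leq p([n-1]-n+1)$.
\end{proof}

\section{The zip cone}

\subsection{\texorpdfstring{Comparison of $m$ and $\delta$}{Comparison of m and delta}}

\begin{lemma}\label{limit}
One has $\delta(\kappa)=\sup_{s\geq1}m(s\kappa)/s=\lim_{s\to\infty}m(s\kappa)/s$.
\end{lemma}

\begin{proof}
The second equality follows from \eqref{super} and Fekete's lemma. If $s\kappa-j\one\in C_{\zip}$, then $m(s\kappa)\geq j$. For the converse we take a norm, as in \cite{Kos19,Kos24}. If $m(s\kappa)\geq j$, choose $v\neq0$ in $V(s\kappa-j\one)^{[0]}$. The product $\prod_{\gamma\in\Gamma}\gamma v$ is a nonzero element of $\Ha(|\Gamma|(s\kappa-j\one))$. So $\kappa-(j/s)\one\in\Ccal_{\zip}$.
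\end{proof}

The norm multiplies the weight by $|\Gamma|$. The next theorem shows that the difference between $\delta$ and $m$ is nevertheless bounded independently of $p$.

\begin{theorem}\label{compare}
For every weight $\kappa$, one has $\delta(\kappa)-(n-1)<m(\kappa)\leq\delta(\kappa)$.
\end{theorem}

\begin{proof}
The upper bound is contained in Lemma \ref{limit}. Let $\rho=(n-1,\dots,1,0)$, let $q$ be a power of $p$, and put $\mathrm{St}=V((q-1)\rho)$. The Andersen--Haboush isomorphism (\cite[II.3.19]{Jan03}) is
\[
V(q\kappa+(q-1)\rho)\cong V(\kappa)^{(q)}\otimes\mathrm{St}.
\]
Let $j=m(q\kappa+(q-1)\rho)$ and $W=(V(\kappa)^{(q)}\otimes\mathrm{St})^{[j]}$. The vectors $(1\otimes\eta)(w)$, for $w\in W$ and $\eta\in\mathrm{St}^*$, span a nonzero $\Gamma$-stable subspace of $V(\kappa)^{(q)}$. The degrees of $\mathrm{St}$ are at most $(q-1)(n-1)$, so this subspace lies in degrees at least $j-(q-1)(n-1)$. By \eqref{twists} and \eqref{super},
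\[
q\,m(\kappa)\geq m(q\kappa)+m((q-1)\rho)-(q-1)(n-1).
\]
Divide by $q$ and let $q\to\infty$. This gives $m(\kappa)\geq\delta(\kappa)+\delta(\rho)-(n-1)$. Finally, $[n]\rho$ is the sum of $([n],0,\dots,0)$ and a weight with last entry $0$. So $m([n]\rho)\geq1$ by Lemma \ref{sym} and \eqref{super}, and $\delta(\rho)>0$.
\end{proof}

\subsection{Explicit inequalities}

This subsection serves only to make the bounds of Theorem 2 explicit. It follows the usual route from the Hilbert--Mumford criterion to Schubert calculus, as in \cite{BS00}.

Let $u=(u_1\leq\dots\leq u_n)$ be a nonzero vector with entries in $\{0,1,p,\dots,p^{n-1}\}$. Put
\[
Q_u=\prod_{pu_i<u_j}(px_i-x_j)\in\ZZ[x_1,\dots,x_n].
\]
Let $s_i\in\mathfrak S_n$ be the simple transpositions, and let $\partial_i f=(f-s_if)/(x_i-x_{i+1})$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$. Call $(u,w)$ \emph{admissible} if the length of $w$ is $\deg Q_u$ and the integer $\partial_wQ_u$ is nonzero.

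\begin{proposition}\label{explicit}
For every weight $\kappa$, one has
\[
\delta(\kappa)=\min_{(u,w)\ \mathrm{admissible}}\ \frac{u_1k_{w(1)}+\dots+u_nk_{w(n)}}{u_1+\dots+u_n}.
\]
\end{proposition}

\begin{proof}
The numerator is $\langle wu,\kappa\rangle$. It is enough to show that a weight lies in $\Ccal_{\zip}$ if and only if all these numerators are nonnegative. For $t\in\QQ^n$, put
\[
\Mat(t)=\{A\in\Mat_n\mid A_{ij}=0\text{ whenever }pt_i<t_j\}.
\]
For integral $t$, this is the set of $A$ such that $\diag(z^{t_1},\dots,z^{t_n})\cdot A$ has a limit as $z\to0$. Call $t$ \emph{dense} if $B\cdot\Mat(t)$ is dense in $\Mat_n$.

\emph{Step 1: $\kappa\in\Ccal_{\zip}$ if and only if $\langle t,\kappa\rangle\geq0$ for all dense $t$.} Let $Y$ be the affine cone with coordinate ring $\bigoplus_{s\geq0}V(s\kappa)$. The complement of its vertex $0$ is $\GL_n\cdot\FF^\times\xi$, for a point $\xi$ on which $B$ acts by $-\kappa$. By Lemma \ref{hasse}, the ring of invariants of $\Mat_n\times Y$ is $\bigoplus_s\Ha(s\kappa)$. So $\kappa\notin\Ccal_{\zip}$ if and only if all invariants of positive degree vanish at all points $(A,\xi)$.

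By the Hilbert--Mumford criterion (\cite[Theorem 1.4]{Kem78}), they vanish at $(A,\xi)$ exactly when some cocharacter $\beta$ takes this point to a limit in $\Mat_n\times\{0\}$. We may conjugate $\beta$ by its associated parabolic subgroup, whose intersection with $B$ contains a maximal torus. So we may assume that $\beta$ is $B$-conjugate to a diagonal cocharacter $t$. The condition becomes $A\in B\cdot\Mat(t)$ and $\langle t,\kappa\rangle<0$. There are only finitely many subspaces $\Mat(t)$, so Step 1 follows.

\emph{Step 2: it suffices to use dense vectors of the form $t=wu$, with $w\in\mathfrak S_n$ and $u$ as above.} If $t$ is dense, then $\Mat(t)$ contains an invertible matrix. So there is a permutation $\pi$ with $pt_i\geq t_{\pi(i)}$ for all $i$. Following the cycles of $\pi$, we find $t_i\geq0$.

The cone $\{t'\mid pt'_i\geq t'_j\text{ whenever }pt_i\geq t_j\}$ contains $t$ and consists of dense vectors. It lies in the positive orthant, so it is generated by its extreme rays. Each extreme ray spans the solution line of a system of equations $pt'_i=t'_j$. Its nonzero coordinates are linked to each other by these equations, since otherwise the solution space would be larger. So the ray has a generator with entries in $\{0,1,p,\dots,p^{n-1}\}$.

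\emph{Step 3: the density condition.} The subspace $\Mat(u)$ is $B$-stable. Let $\mathcal Q$ be the vector bundle on $\GL_n/B$ attached to $\Mat_n/\Mat(u)$. It is generated by the sections defined by the matrices $A\in\Mat_n$, and its top Chern class is $Q_u$. The vector $wu$ is dense if and only if each of these sections has a zero on the Schubert variety $\Omega_w=\overline{BwB/B}$. When $w$ has length $\deg Q_u$, the degree of $Q_u$ on $\Omega_w$ is $\partial_wQ_u$ (\cite{Dem74}). So admissible pairs give dense vectors.

Conversely, let $wu$ be dense. The pairs formed by a point of $\Omega_w$ and a matrix whose section vanishes there form a vector bundle over $\Omega_w$, which dominates $\Mat_n$. Hence a general section has a nonempty zero locus of the expected dimension on $\Omega_w$. So $Q_u\cap[\Omega_w]$ is a nonzero effective class. Intersecting with a power of an ample class, we find $w'\leq w$ in the Bruhat order with $(u,w')$ admissible. As $u$ is nondecreasing and $\kappa$ is nonincreasing, $\langle w'u,\kappa\rangle\leq\langle wu,\kappa\rangle$. Thus the inequality for $(u,w')$ implies the one for $wu$.
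\end{proof}

If all entries of $u$ lie in $\{1,p\}$, then $Q_u=1$ and $(u,1)$ is admissible. These pairs give the linear forms in \eqref{old}. For $n=3$ and $u=(1,p,p^2)$, we have $Q_u=px_1-x_3$. The admissible pairs $(u,s_1)$ and $(u,s_2)$ give the two inequalities of \cite{GK22,Kos24}.

\section{Vanishing and existence of Siegel automorphic forms}

\subsection{Main result}

The main theorem holds for every representation of $\GL_n$.

\begin{theorem}\label{main}
Let $V\neq0$ be a representation of $\GL_n$ over $\FF$.
\begin{enumerate}
\item If $m(V)<0$, then $M_N(V)=0$ for all $N$.
\item If $m(V)=0$, then the map $\Ha(V)\to M_N(V)$ is bijective for all $N$.
\item If $m(V)\geq n-1$, then $M_D(V)$ contains a form with nonconstant Fourier expansion.
\end{enumerate}
\end{theorem}

We prove it in \S\ref{sec-proof}, after two preparatory steps.

\subsection{Fourier coefficients}

\begin{proposition}\label{coeff}
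Let $f=\sum a(T)q^T\in M_N(V)$. Then $a(0)\in V^{[0]}$, and $a(T)\in V^{[1]}$ for every $T\neq0$.
\end{proposition}

\begin{proof}
We first show that for every $T_0$,
\begin{equation}\label{onecoeff}
a(T_0)\in V_{\geq0},\qquad\text{and}\qquad a(T_0)\in V_{\geq1}\ \text{ if }(T_0)_{nn}\neq0.
\end{equation}
Only finitely many positive semidefinite matrices in $N^{-1}\mathcal S$ have the same diagonal as $T_0$. Choose $\ell$ prime to $p$ so large that $T_0$ is the only one of them in $T_0+\ell\mathcal S$. The functions $T\mapsto e^{2\pi i\tr(TS)}$ in (F3) are the characters of the group $N^{-1}\mathcal S/\ell\mathcal S$, whose order is prime to $p$. So a linear combination of translates of $f$ has the expansion
\[
\sum_{T\in T_0+\ell\mathcal S}a(T)q^T.
\]
Apply (F4) to this form of level $N\ell^2$. In its $\chi$-component, the coefficient of $\prod_iq_i^{(T_0)_{ii}}$ is $a(T_0)_\chi$. This component is zero if $\chi_n<0$, and it is independent of $q_n$ if $\chi_n=0$. This proves \eqref{onecoeff}.

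Now let $\bar\gamma\in\SL_n(\FF_p)$ and $T\neq0$. The lifts $\gamma\in\SL_n(\ZZ)$ of $\bar\gamma$ with $\gamma\equiv1\pmod N$ form a coset of a subgroup of finite index. They are therefore Zariski dense in $\SL_{n,\QQ}$, and one of them satisfies $(\gamma T\gamma^t)_{nn}\neq0$. By (F2) and \eqref{onecoeff},
\[
\bar\gamma\,a(T)=a(\gamma T\gamma^t)\in V_{\geq1}.
\]
Hence $a(T)\in V^{[1]}$. Likewise, (F2) shows that $a(0)$ is fixed by $\SL_n(\FF_p)$. As it lies in $V_{\geq0}$, it lies in $V^{[0]}$.
\end{proof}

\subsection{Theta series}

We recall the classical construction (\cite[Chapter II]{Fre91}; see also \cite{KV78}). Let $\Lambda$ be a positive definite even lattice of rank $2e$ and level $D$, and let $y_0\in(\Lambda^\vee)^n$. Let $P$ be a polynomial map from $(\Lambda\otimes\mathbb R)^n$ to a complex representation $V$ of $\GL_n$, with $P(gy)=gP(y)$ for $g\in\GL_n(\mathbb R)$. Assume that $P$ is pluriharmonic, that is, killed by all the Laplacians $\langle\partial/\partial y_a,\partial/\partial y_b\rangle$. Write $(y,y)$ for the Gram matrix of $y$. Then
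\[
\sum_{y\in y_0+\Lambda^n}P(y)\,q^{(y,y)/2}
\]
is a holomorphic form of principal level $D$ with values in $V\otimes\det^e$.

\begin{proposition}\label{theta}
Let $1\leq r\leq n-1$, and let $\mu$ be a weight with $\mu_{r+1}=\dots=\mu_n\geq r$. Then $M_D(L(\mu))$ contains a form with nonconstant Fourier expansion.
\end{proposition}

\begin{proof}
Put $e=\mu_n$ and $\nu=\mu-e\one$. The representation $\Delta(\nu)$ is polynomial, so the monoid $\Mat_n$ acts on it over $\ZZ$. For an $n\times e$ matrix $x$, let $\tilde x$ be the $n\times n$ matrix made of the first $r$ columns of $x$ followed by zero columns. Put $P(x)=\tilde xv^+$. This is a polynomial map defined over $\ZZ$, and $P(gx)=gP(x)$. Let $x_0$ have entries $1$ in the positions $(i,i)$ for $i\leq r$, and $0$ elsewhere. Since $\nu_i=0$ for $i>r$, we have $P(x_0)=v^+$.

Let $\Ocal\subset R_D$ be the imaginary quadratic order of discriminant $-D$. With the pairing $\operatorname{Tr}(\alpha\bar\beta)$, it is an even lattice of level $D$ whose dual is $\Ocal/\sqrt{-D}$. Take $\Lambda=\Ocal^e$, so that $(\Lambda\otimes\mathbb R)^n$ is the space of complex $n\times e$ matrices. The map $P$ is holomorphic on this space, and each term of each Laplacian contains an antiholomorphic derivative. So $P$ is pluriharmonic. Writing $x=\sqrt{-D}\,y$, we find that
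\[
\theta=\sum_{\substack{x\in\Mat_{n\times e}(\Ocal)\\ x\equiv x_0\ (\mathrm{mod}\ \sqrt{-D})}}P(x)\,q^{\operatorname{Re}(x\bar x^t)/D}
\]
is a form of level $D$ with values in $\Delta(\mu)\otimes\CC$. Its coefficients lie in $\Delta(\mu)\otimes\Ocal$.

Consider the coefficient at $T_0=x_0x_0^t/D\neq0$. A matrix $x$ contributing to it has $\sum|x_{ij}|^2=r$. Since $\sqrt D>2$, every element of $1+\sqrt{-D}\,\Ocal$ other than $1$ has absolute value greater than $1$. So $x=x_0$, and the coefficient is $v^+$. By (F1), we can reduce $\theta$ modulo $p$ and project it to $L(\mu)$. Its coefficient at $T_0$ remains nonzero.
\end{proof}

In particular, there are forms of weight $j\one$ with nonconstant expansion for all $j\geq1$.

\subsection{Proof of the main result}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $m(V)\leq0$, so that $V^{[1]}=0$, and let $f\in M_N(V)$. By Proposition \ref{coeff} and (F2), the expansion of $f$ is a constant $v\in V_{\geq0}$ fixed by $\SL_n(\FF_p)$. For $c\in\FF_p^\times$, the vector $\tau(c)v-v$ is also fixed by $\SL_n(\FF_p)$, and it lies in $V_{\geq1}$. Hence it lies in $V^{[1]}=0$. So $v\in\Ha(V)$, and by (F1) the form $f$ is the Hasse form attached to $v$. This proves (2). It also proves (1), because $\Ha(V)\subset V^{[0]}$.

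Suppose $m(V)\geq n-1$. Proposition \ref{restricted} gives a weight $\mu$ with $\mu_n\geq n-1$, and an injection $M_D(L(\mu))\to M_D(V)$ which preserves the support of Fourier expansions. Proposition \ref{theta} with $r=n-1$ then gives (3).
\end{proof}

\begin{corollary}\label{cor-frob}
Let $q\geq n-1$ be a power of $p$, and let $F_q$ be the absolute $q$-power Frobenius of $X_N$. Then $H^0(X_N,F_q^*\Vcal(\kappa))\neq0$ for some $N$ if and only if $m(\kappa)\geq1$ or $\kappa\in C_{\zip}$. In that case one can take $N=D$.
\end{corollary}

\begin{proof}
The bundle $F_q^*\Vcal(\kappa)$ is attached to $V(\kappa)^{(q)}$, and $\Ha(V(\kappa)^{(q)})=\Ha(\kappa)$. By \eqref{twists}, the integer $m(V(\kappa)^{(q)})=q\,m(\kappa)$ is either at most $0$ or at least $n-1$. So Theorem \ref{main} covers every case.
\end{proof}

The next corollary treats symmetric powers of $\EE$ twisted by powers of $\omega$. For $n=2$, these are all the weights.

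\begin{corollary}\label{cor-sym}
Let $\kappa=(k+a,k,\dots,k)$ with $a\geq0$, and put $b=a+k[n]$. Then $M_N(\kappa)\neq0$ for some $N$ if and only if $b\geq[n]$, or $b=0$, or \eqref{dickson} holds. In that case one can take $N=D$.
\end{corollary}

\begin{proof}
For $b<[n]$, combine Theorem \ref{main} with Lemma \ref{sym}. Let $b\geq[n]$. If $k\geq1$, use Proposition \ref{theta} with $r=1$ and the inclusion $L(\kappa)\subset V(\kappa)$. If $k\leq0$, write
\[
\kappa=(1-k)\,([n]-1,-1,\dots,-1)+(b-[n]+1,1,\dots,1).
\]
The first summand lies in $C_{\zip}$ by Lemma \ref{sym}. The second carries a nonzero form by the case $k=1$. The product of the two forms is nonzero.
\end{proof}

\begin{theorem}\label{main-cone}
If $\delta(\kappa)<1$, then $M_N(\kappa)$ consists of Hasse forms for all $N$. If $\delta(\kappa)\geq2n-3$, then $M_D(\kappa)\neq0$. If $p$ is odd, there is a weight with $\delta(\kappa)>n-1-n/p$ and $M_N(\kappa)=0$ for all $N$.
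\end{theorem}

\begin{proof}
By Theorem \ref{compare}, the first hypothesis gives $m(\kappa)\leq0$, and the second gives $m(\kappa)\geq n-1$. So Theorem \ref{main} applies.

For the last assertion, take $\kappa=(k+a,\dots,k+a,k)$ with $a=[n]-n$ and $k=-s(a)$. By Lemmas \ref{dualsym} and \ref{limit}, we have $m(\kappa)=0$ and
\[
\delta(\kappa)\geq\frac{m([n]\kappa)}{[n]}\geq\frac{a[n-1]}{[n]}-s(a)\geq n-1-\frac{n[n-1]}{[n]}>n-1-\frac np.
\]
An element of $\Ha(\kappa)$ is an $\SL_n(\FF_p)$-invariant polynomial of degree $a$, where $0<a<[n]$. For odd $p$ it is zero, by Dickson's theorem. Hence $M_N(\kappa)=0$ by Theorem \ref{main}(2).
\end{proof}

The same weights show that $n-1$ is the best constant independent of $p$ in Theorem \ref{compare}.

\subsection{Optimality}

Let $\kappa_j=(j+2,\dots,j+2,j)$. By Lemma \ref{dualsym}, $m(\kappa_j)=j$ for every $p$.

\begin{theorem}\label{optimal}\leavevmode
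\begin{enumerate}
\item If $p>n(n+1)/2$ and $j\leq n-2$, then $M_N(\kappa_j)=0$ for all $N$.
\item If $p$ is odd, $n$ is even and $j\geq n/2-1+p$, then $M_8(\kappa_j)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a smooth projective toroidal compactification $\overline X$ of $X_N$ whose boundary $\Sigma$ has simple normal crossings. By \cite[Chapters IV and V]{FC90}, the pair $(\overline X,\Sigma)$ lifts to the Witt vectors, and $\Omega^1(\log\Sigma)\cong\Sym^2\EE$. There is also an effective divisor $\Sigma'$ supported on $\Sigma$ such that $\omega-\epsilon\Sigma'$ is ample for all small rational $\epsilon>0$.

Since $p>d=\dim\overline X$, we can use the logarithmic form of the Deligne--Illusie--Raynaud vanishing theorem (\cite[Corollary 3.8]{Har98}, after Serre duality). For an ample $\QQ$-divisor $H$ whose fractional part is supported on $\Sigma$, it states that
\[
H^b(\overline X,\Omega^a(\log\Sigma)(-\lceil H\rceil))=0\qquad(a+b<d).
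\]
Take $a=d-1$, $b=0$ and $H=t\omega-\epsilon\Sigma'$, where $t=n-1-j\geq1$ and $\epsilon$ is small. Then $\lceil H\rceil=t\omega$. As $p$ is odd,
\[
\Omega^{d-1}(\log\Sigma)\otimes\omega^{-t}\cong(\Sym^2\EE)^\vee\otimes\omega^{n+1-t}\cong\Vcal(\kappa_j).
\]
The assertion follows from Koecher's principle.

(2) Put $j_0=n/2-1$. After multiplying by forms of weight $\one$, it suffices to treat $j=j_0+p$. Let $\mathcal D$ be the differential operator of order $n-1$ with constant coefficients such that $\mathcal Dq^T=\adj(T)q^T$, where $\adj$ denotes the adjugate matrix. Over $\CC$, this operator intertwines the actions of $\Sp_{2n}(\mathbb R)$ of weights $j_0\one$ and $\kappa_{j_0}$ (\cite[III.6]{Fre83}). In particular, it sends meromorphic forms of the first weight to meromorphic forms of the second.

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$ and let $e_0=0$. Consider the theta constants $\vartheta_i=\sum_{x\in e_i/2+\ZZ^n}q^{xx^t/2}$. The product
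\[
f=\vartheta_0^{2p-2}\vartheta_1\cdots\vartheta_n
\]
is a scalar form of weight $j_0+p$ and level $8$ with integer coefficients. Its coefficient at the scalar matrix $T=1/8$ is $2^n$. So the series $\mathcal Df$ is nonzero modulo $p$. We show that its reduction is a form of weight $\kappa_{j_0+p}$.

Let $h_1,h_2$ be nonzero scalar forms over $R_8$ of weights $l+1$ and $l$. Then $fh_2^ph_1^{-p}$ has weight $j_0$, so
\[
g=h_1^{pn}\,\mathcal D(fh_2^ph_1^{-p})
\]
is a form of weight $\kappa_{j_0}+pn(l+1)\one$. Its entries are polynomials over $\ZZ[1/2]$ in $f$, $h_1^p$, $h_2^p$ and their derivatives. So it is holomorphic, and it is defined over $R_8$ by (F1). Derivatives of $p$-th powers vanish modulo $p$, hence
\[
g\equiv h_1^{p(n-1)}h_2^p\,\mathcal Df\pmod p.
\]
Thus $g/(h_1^{p(n-1)}h_2^p)$ is a section of $\Vcal(\kappa_{j_0+p})$ on the open subset of $X_8$ where $h_1h_2\neq0$. By (F1), these sections agree for different choices of $h_1,h_2$. Since $\omega$ is ample on $\Ascr_8$, the open subsets cover $X_8$ when $l$ is large. The sections therefore glue to a form with expansion $\mathcal Df\neq0$.
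\end{proof}

\begin{thebibliography}{Dem74}
\small

\bibitem[BS00]{BS00} A. Berenstein and R. Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Dem74]{Dem74} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[Dic11]{Dic11} L. E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. 12 (1911).

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fre83]{Fre83} E. Freitag, \emph{Siegelsche Modulfunktionen}, Springer, 1983.

\bibitem[Fre91]{Fre91} E. Freitag, \emph{Singular modular forms and theta relations}, Lecture Notes in Math. 1487, Springer, 1991.

\bibitem[GK18]{GK18} W. Goldring and J.-S. Koskivirta, \emph{Automorphic vector bundles with global sections on $G$-$\mathtt{Zip}^{\mathcal Z}$-schemes}, Compos. Math. 154 (2018).

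\bibitem[GK22]{GK22} W. Goldring and J.-S. Koskivirta, \emph{Divisibility of mod $p$ automorphic forms and the cone conjecture for certain Shimura varieties of Hodge-type}, arXiv:2211.16817.

\bibitem[Har98]{Har98} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998).

\bibitem[Her09]{Her09} F. Herzig, \emph{The weight in a Serre-type conjecture for tame $n$-dimensional Galois representations}, Duke Math. J. 149 (2009).

\bibitem[Ich14]{Ich14} T. Ichikawa, \emph{Vector-valued $p$-adic Siegel modular forms}, J. Reine Angew. Math. 690 (2014).

\bibitem[IK21]{IK21} N. Imai and J.-S. Koskivirta, \emph{Automorphic vector bundles on the stack of $G$-zips}, Forum Math. Sigma 9 (2021).

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KV78]{KV78} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978).

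\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kos19]{Kos19} J.-S. Koskivirta, \emph{Automorphic forms on the stack of $G$-zips}, Results Math. 74 (2019).

\bibitem[Kos23]{Kos23} J.-S. Koskivirta, \emph{A vanishing theorem for vector-valued Siegel automorphic forms in characteristic $p$}, arXiv:2308.06870.

\bibitem[Kos24]{Kos24} J.-S. Koskivirta, \emph{The cone conjecture for vector-valued Siegel automorphic forms}, arXiv:2403.16093.

\bibitem[Lan16]{Lan16} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. 23 (2016).

\bibitem[LS13]{LS13} K.-W. Lan and J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math. 242 (2013).

\bibitem[Wei83]{Wei83} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. 343 (1983).

\end{thebibliography}

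\end{document}
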